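\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Escape rates for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine escape rates for the measures of maximal entropy of all $C^\infty$ surface diffeomorphisms with positive topological entropy. For a hole of any size with piecewise smooth boundary the escape rate exists and equals the loss of topological entropy, provided the surviving orbits still carry positive entropy. For small balls it is asymptotic to the measure of the ball times an extremal index, uniformly in the centre. The local escape rate equals $1$ almost everywhere for every ergodic measure of positive entropy on the support. An example shows that it need not equal $1$ at every non-periodic point.
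\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a hole $U$ is opened in a chaotic system, the mass that has not yet fallen into it is expected to decay exponentially. There are two classical predictions for the exponent $\rho_U$. The first is that it equals the drop in pressure caused by discarding the orbits that meet $U$. The second is that for a small hole it is asymptotic to the measure of $U$, corrected by a factor which accounts for repeated visits. The limit of this factor as $U$ shrinks to a point is the local escape rate.

The first prediction was proved for Anosov maps with Markov holes in~\cite{CM}. For general diffeomorphisms and physical measures, Demers, Wright and Young~\cite{DWY} proved one inequality, using invariant measures that approach the hole slowly. They obtained equality when the open system has a tower with a spectral gap. For large holes in Anosov systems there are upper and lower bounds in~\cite{DW}.

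The second prediction is related to Lind's estimate~\cite{Li} of the entropy that a subshift loses when one word is forbidden. It was established for expanding systems in~\cite{KL,BY,FP}. Haydn and Yang~\cite{HY}, whose paper is our starting point, proved it for $\phi$-mixing measures and for first return towers with exponential tails. This was extended to neighbourhoods of null sets in~\cite{DHY}. Non-uniformly expanding interval maps are treated in~\cite{BDT,DT}. For holes that shrink to a point the usual outcome is a dichotomy: the local escape rate is $1$ unless the point is periodic. These works assume a mixing or hyperbolicity property of the system, and in~\cite{HY,DHY} the measure of thin annuli is also controlled by assumption.

We prove both predictions for the measure of maximal entropy of a surface diffeomorphism, assuming only that the map is $C^\infty$ and has positive entropy. It may have tangencies, elliptic islands or infinitely many sinks. In this generality the dichotomy is false, but its exceptions are invisible to all ergodic measures of positive entropy.

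We rely on the symbolic dynamics of Sarig~\cite{Sa} and of Buzzi, Crovisier and Sarig~\cite{BCS1,BCS2}, which represents the measure by a Markov chain with exponential return times. The tail estimate alone says nothing about events that are rarer than the tail, such as avoiding a large hole or returning quickly to an atypical ball. In Section~\ref{s.gibbs} we combine it with Yomdin's theory to bound the measure of \emph{every} Bowen ball with the optimal exponent. We also show that along a smooth curve the numbers of pasts and of futures add instead of multiplying, which makes assumptions on the boundary of the hole unnecessary. Large holes are treated in Section~\ref{s.large} and small holes in Sections~\ref{s.small} and~\ref{s.balls}. The last section contains the counterexample.

\section{Main results}

Throughout, $f$ is a $C^\infty$ diffeomorphism of a closed connected Riemannian surface $M$ with $h=h_{\rm top}(f)>0$. We fix an ergodic measure of maximal entropy $\mu$ and denote its support by $\Lambda$. Such a measure exists~\cite{Ne}, and it is unique if $f$ is topologically transitive~\cite{BCS1}. We write $h_\nu$ for the entropy of an invariant measure $\nu$ and $B_r(E)$ for the open $r$-neighbourhood of a point or set $E$.

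For $U\subset M$ let $\tau_U(x)=\inf\{j\ge1:f^jx\in U\}$. Let $\underline\rho_U$ and $\overline\rho_U$ be the lower and upper limits of $-\frac1n\log\mu(\tau_U>n)$. When they agree, their value is the \emph{escape rate} $\rho_U$. For open $U$ the \emph{survivor set} and its entropy are
$$
\Lambda_U=\bigcap_{j\in\mathbb Z}f^{-j}(\Lambda\setminus U),\qquad h_U=h_{\rm top}(f|\Lambda_U),
$$
with $h_U=0$ if $\Lambda_U$ is empty.

\begin{definition}
A \emph{curve} is a $C^\infty$ map $\gamma:[0,1]\to M$, or its image. A \emph{regular hole} is a non-empty open set whose boundary is contained in finitely many curves.
\end{definition}

\begin{thm}\label{t.large}
Let $U$ be a regular hole.

\noindent{\bf(I)} If $h_U>0$, then the escape rate exists and
$$
\rho_U=h-h_U.
$$
If $h_U=0$, then $\underline\rho_U\ge h$.

\noindent{\bf(II)} If $U_n$ are open sets with $U_n\triangle U\subset B_{s_n}(\partial U)$ and $s_n\to0$, then $h_{U_n}\to h_U$.
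\end{thm}

\begin{remark}
If $f$ is transitive, then $\Lambda$ carries all ergodic measures of positive entropy~\cite[Theorems 1 and 2]{BCS1}. In that case $h_U$ is the entropy of the set of all orbits in $M$ that avoid $U$.
\end{remark}

For small holes we use the extremal index at time $L$,
$$
\theta_L(U)=\frac{\mu(U\cap\{\tau_U>L\})}{\mu(U)}.
$$

\begin{thm}\label{t.small}
There are $C_0,r_0>0$ with the following property. Let $U$ be any ball of radius at most $r_0$ with $p=\mu(U)>0$, and let $L$ be an integer with $C_0|\log p|\le L\le1/(C_0p)$. Then $\theta_L(U)\ge1/(4L)$ and
\begin{equation}\label{e.small}
\big|\log\mu(\tau_U>n)+n\,\theta_L(U)\,p\big|\le C_0Lp\,(1+np)\qquad\text{for all }n\ge0.
\end{equation}
Moreover $\rho_U$ exists and
$$
\rho_U=h-h_U=\theta_L(U)\,p+\OO(Lp^2).
$$
\end{thm}

With the smallest admissible $L$ the relative error is $\OO(p\log^2p)$, wherever the centre lies. The next theorem evaluates the extremal index. We call a periodic saddle \emph{related to $\mu$} if the measure on its orbit is homoclinically related to $\mu$ in the sense of~\cite{BCS1}. These saddles are dense in $\Lambda$.

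\begin{thm}\label{t.local}
{\bf(I)} Let $\nu$ be any ergodic measure on $\Lambda$ with $h_\nu>0$. For $\nu$-almost every $x$ there is $c>0$ such that, as $r\to0$,
$$
\frac{\rho_{B_r(x)}}{\mu(B_r(x))}=\frac{h-h_{B_r(x)}}{\mu(B_r(x))}=1+\OO(r^c).
$$

\noindent{\bf(II)} Let $x$ be a saddle related to $\mu$, of minimal period $m$. If $\det Df^m(x)>0$, then for some $c>0$
$$
\frac{\rho_{B_r(x)}}{\mu(B_r(x))}=1-\frac{\mu(B_r(x)\cap f^{-m}B_r(x))}{\mu(B_r(x))}+\OO(r^c).
$$

\noindent{\bf(III)} Let $x$ be any saddle related to $\mu$, of minimal period $m$. Let $W$ be a small ball centred at $x$ and put $U_n=\bigcap_{j=-\lfloor n/2\rfloor}^{\lceil n/2\rceil}f^{-jm}W$. Then for $n_0$ large
$$
\lim_{N\to\infty}\ \prod_{n=n_0}^N\Big(1-\frac{\rho_{U_n}}{\mu(U_n)}\Big)^{1/N}=e^{-mh}.
$$
\end{thm}

\begin{remark}
We do not claim that the ratios in {\rm(II)} and {\rm(III)} converge. In {\rm(III)} their only possible limit is $1-e^{-mh}$.
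\end{remark}

Part (I) does not extend to all non-periodic points.

\begin{thm}\label{t.example}
There is a topologically mixing $C^\infty$ surface diffeomorphism with $h>0$ and $\Lambda=M$ which has a non-periodic point $x$ with
$$
\liminf_{r\to0}\frac{\rho_{B_r(x)}}{\mu(B_r(x))}\le\frac12 .
$$
\end{thm}

\section{The measure of Bowen balls and of annuli}\label{s.gibbs}

Let $D\ge2$ be a Lipschitz constant for $f$ and $f^{-1}$. Intervals of times are sets of integers, and $C$ denotes constants that may change from line to line. For finite $J\subset\mathbb Z$ we call $E\subset M$ a \emph{$(J,\eps)$-cell} if $\operatorname{diam}f^jE\le\eps$ for all $j\in J$. Closures of cells are cells, so measurability causes no difficulty. The intersection of a $(J,\eps)$-cell and a $(J',\eps)$-cell is a $(J\cup J',\eps)$-cell. By the definition of $h$, for all $\delta,\eps>0$ there is $C$ such that for every interval $I$
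\begin{equation}\label{e.cover}
M\text{ is covered by }Ce^{(h+\delta)|I|}\text{ $(I,\eps)$-cells.}
\end{equation}

\subsection{Results that we use}
By a \emph{coding} we mean a two-sided Markov shift $(\Sigma,\sigma)$ on an irreducible countable graph with finite in- and out-degrees, and a map $\pi:\Sigma\to M$ with $\pi\sigma=f\pi$, which satisfy the following. The map $\pi$ preserves the entropy of every ergodic measure, $\mu=\pi_*\hat\mu$ for an ergodic $\hat\mu$, and there are $C_\pi,\beta>0$ with
\begin{equation}\label{e.holder}
d(\pi z,\pi z')\le C_\pi e^{-\beta m}\qquad\text{if }z_j=z'_j\text{ for }|j|\le m.
\end{equation}
Then $\hat\mu$ has maximal entropy on $\Sigma$. By Gurevich's theorem~\cite{Gu} it is a fully supported Markov measure, and every \emph{loop} $w=(w_0,\dots,w_n)$ of length $n$ at a vertex $a=w_0=w_n$ satisfies
\begin{equation}\label{e.loop}
\hat\mu[w]=\hat\mu[a]\,e^{-hn}.
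\end{equation}

\smallskip
\noindent{\bf(F1)} \cite[Theorems 2 and 3.1]{BCS1}. Every ergodic measure on $\Lambda$ with positive entropy is hyperbolic and homoclinically related to $\mu$. Every ergodic hyperbolic measure $\nu$ homoclinically related to $\mu$ is the projection of an ergodic measure $\hat\nu$ under some coding.

\smallskip
\noindent{\bf(F2)} \cite[Section 1 and Theorems 7.8, 10.5]{BCS2}. The homoclinic class of $\mu$ is strongly positively recurrent. Consequently there are a coding, a vertex $a$ and $c_0>0$ with $\hat\mu(z_j\ne a\text{ for }0\le j\le n)\le Ce^{-c_0n}$.

\smallskip
\noindent{\bf(F3)} \cite{Buz}. Let $h^*(\eps)$ be the supremum over $x$ of the topological entropy of the set $\{y:d(f^jx,f^jy)\le\eps\ \forall j\ge0\}$. Then $h^*(\eps)\to0$ as $\eps\to0$.

\smallskip
\noindent{\bf(F4)} \cite{Yo,Gr}. Call a family $\mathcal S$ of curves \emph{bounded} if it is bounded in every $C^k$ norm. For each $\delta>0$ there is $\eps_1(\delta)>0$ such that, for every bounded $\mathcal S$ and some $C=C(\delta,\mathcal S)$,
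$$
\int_{\gamma^{-1}F}|(f^j\circ\gamma)'(t)|\,dt\le Ce^{\delta j}
$$
for all $\gamma\in\mathcal S$, $j\ge0$ and closed $([0,j],\eps_1)$-cells $F$. The same holds for $f^{-1}$.

\smallskip
\noindent{\bf(F5)} \cite{PS}. Let $\nu$ be ergodic and $\delta,\eps>0$. There is a weak* neighbourhood $\mathcal V$ of $\nu$ such that, for all long intervals $I$, the points whose empirical measure over $I$ lies in $\mathcal V$ are covered by $e^{(h_\nu+\delta)|I|}$ $(I,\eps)$-cells.

\smallskip
\noindent{\bf(F6)} Let $\nu$ be ergodic and $\delta>0$. There is $\eps_2(\delta)>0$ with the following property. If $l_n\ge n$ and, for large $n$, the set $A_n$ is covered by $e^{(h_\nu-\delta)l_n}$ $([0,l_n),\eps_2)$-cells, then $\nu$-almost every point lies in only finitely many $A_n$.

This follows from the Brin--Katok theorem~\cite{BK}. The lower local entropy at a fixed scale is monotone along orbits, hence almost everywhere constant, and it exceeds $h_\nu-\delta/2$ at small scales. So there are sets $G$ of measure close to $1$ with $\nu(G\cap A_n)\le e^{-\delta n/2}$ for large $n$, and the Borel--Cantelli lemma applies.

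\subsection{Bowen balls}
The first lemma is a symbolic relative of Burguet's periodic expansiveness~\cite{Bur}.

\begin{lemma}\label{l.loops}
Fix a coding and a vertex $a$. For every $\delta>0$ there are $\eps,C>0$ such that each $([0,n],\eps)$-cell $E$ meets $\pi[w]$ for at most $Ce^{\delta n}$ loops $w$ of length $n$ at $a$.
\end{lemma}

\begin{proof}
Choose $\eps$ with $h^*(3\eps)\le\delta$ and $m$ with $C_\pi e^{-\beta m}\le\eps$. The degrees are finite, so we may assume $n>4m$. For the same reason it suffices to bound the size of a family $\mathcal W$ of such loops which agree on $[0,2m]$ and on $[n-2m,n]$.

Let $Z\subset\Sigma$ be the compact set of bi-infinite concatenations of loops from $\mathcal W$, with junctions at the multiples of $n$. Let $z,z'\in Z$. If $j$ is within $m$ of a junction, then $z$ and $z'$ agree on $[j-m,j+m]$. Otherwise $f^j\pi z$ and $f^j\pi z'$ are both within $\eps$ of $f^{j\bmod n}E$. Hence $d(f^j\pi z,f^j\pi z')\le3\eps$ for all $j$, and the compact invariant set $\bigcup_{0\le j<n}f^j\pi Z$ has entropy at most $h^*(3\eps)$.

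The uniform Bernoulli measure on $Z$, averaged over $n$ shifts, is ergodic with entropy $\frac1n\log|\mathcal W|$. Since $\pi$ preserves entropy, $|\mathcal W|\le e^{\delta n}$.
\end{proof}

\begin{proposition}\label{p.gibbs}
For every $\delta>0$ there are $\eps,C>0$ with the following property. If $I$ is an interval, $J\subset I$ is a union of at most two intervals and $E$ is a $(J,\eps)$-cell, then
$$
\mu(E)\le Ce^{-h|J|+\delta|I|}.
$$
\end{proposition}

\begin{proof}
We use the coding (F2) and may assume $I=[0,n)$. Fix an integer $A\ge h/c_0$, put $\delta'=\delta/(4A+3)$, and take $\eps$ from Lemma~\ref{l.loops} for $\delta'$. Outside a set of measure $Ce^{-hn}$, every sequence visits $a$ at some time $-u\in[-An,0]$ and at some time $v\in[n,n+An]$.

Fix $u,v$ and put $N=u+v\le(2A+1)n$. The set $[-u,v]\setminus J$ consists of at most three intervals. By~\eqref{e.cover}, $E$ is therefore covered by $Ce^{(h+\delta')(N-|J|)}$ $([-u,v],\eps)$-cells. Each of them meets the projections of at most $Ce^{\delta'N}$ loops on $[-u,v]$, and each loop has measure at most $e^{-hN}$. Summing over $u$ and $v$ gives
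$$
\mu(E)\le Ce^{-hn}+C(An+1)^2e^{-h|J|+2\delta'(2A+1)n}\le Ce^{-h|J|+\delta n}.\qedhere
$$
\end{proof}

\subsection{Curves}
A set with $N_-$ possible pasts and $N_+$ possible futures can in general have $N_-N_+$ itineraries. Near a curve it has far fewer.

\begin{lemma}\label{l.curve}
Let $\delta>0$, $0<5\eps\le\eps_1(\delta)$ and let $\mathcal S$ be bounded. There is $C$ such that the following holds for all $\gamma\in\mathcal S$ and $k\ge0$. Suppose $E\subset B_{\eps D^{-k}}(\gamma)$ is covered by $N_+$ $([0,k],\eps)$-cells and also by $N_-$ $([-k,0],\eps)$-cells. Then $E$ is covered by $Ce^{\delta k}(N_++N_-)$ $([-k,k],3\eps)$-cells.
\end{lemma}

\begin{proof}
Define measures on $[0,1]$ by $ds_\pm=\sum_{j=0}^k|(f^{\pm j}\circ\gamma)'|\,dt$. Cut $[0,1]$ into consecutive intervals $T$ with $(s_++s_-)(T)=\eps$, except that the last one may be shorter. The sets $E_T=E\cap B_{\eps D^{-k}}(\gamma(T))$ are $([-k,k],3\eps)$-cells and cover $E$. Let $Y$ be the union of those $T$ for which $E_T\ne\varnothing$.

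If $E_T$ meets one of the given $([0,k],\eps)$-cells $F$, then $\gamma(T)$ lies in
$$
F'=\{y:d(f^jy,f^jF)\le2\eps\text{ for }0\le j\le k\}.
$$
This is a closed $([0,k],5\eps)$-cell, so $s_+(\gamma^{-1}F')\le Ce^{\delta k}$ by (F4). Thus $s_+(Y)\le Ce^{\delta k}N_+$, and likewise $s_-(Y)\le Ce^{\delta k}N_-$. The number of intervals in $Y$ is at most $1+(s_+(Y)+s_-(Y))/\eps$.
\end{proof}

\begin{proposition}\label{p.annulus}
Put $\alpha=h/(2\log D)$. For every bounded family $\mathcal S$ there is $K$ such that $\mu(B_t(\gamma))\le Kt^\alpha$ for all $\gamma\in\mathcal S$ and $t>0$.
\end{proposition}

\begin{proof}
Take $\delta=h/8$ and $\eps$ small. By~\eqref{e.cover} and Lemma~\ref{l.curve}, the set $B_{\eps D^{-k}}(\gamma)$ is covered by $Ce^{(h+2\delta)k}$ $([-k,k],3\eps)$-cells. By Proposition~\ref{p.gibbs} each has measure at most $Ce^{-2(h-\delta)k}$. The total is at most $Ce^{-hk/2}=CD^{-\alpha k}$.
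\end{proof}

The same count shows that positive entropy forces a slow approach to curves.

\begin{lemma}\label{l.slow}
Let $\nu$ be ergodic with $h_\nu>0$, let $\gamma$ be a curve and $b>0$. Then $\inf_{j\in\mathbb Z}e^{b|j|}d(f^jx,\gamma)>0$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $\kappa\log D<b$, and then $\delta>0$ with $h_\nu+2\delta<(1+\kappa)(h_\nu-\delta)$. Let $5\eps=\min(\eps_1(\delta),\eps_2(\delta))$ and take $\mathcal V$ from (F5). Put $k=\lfloor\kappa n\rfloor$. Let $A_n$ be the set of $x$ with $d(f^nx,\gamma)\le e^{-bn}$ whose empirical measures over $[0,n-k]$, $[n-k,n]$ and $[n,n+k]$ all lie in $\mathcal V$.

For large $n$, Lemma~\ref{l.curve} applies to $f^nA_n$ with $N_\pm\le e^{(h_\nu+\delta)(k+1)}$. Intersecting with the cells for $[0,n-k]$, we cover $A_n$ by $Ce^{(h_\nu+2\delta)n}$ $([0,n+k],3\eps)$-cells. By (F6) almost every $x$ lies in only finitely many $A_n$. By the ergodic theorem the three conditions on empirical measures hold for all large $n$. Hence $d(f^nx,\gamma)>e^{-bn}$ eventually.

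By Poincar\'e recurrence this also gives $\nu(\gamma)=0$, so almost every orbit misses $\gamma$. Negative times are treated by applying the argument to $f^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{t.large}}\label{s.large}

One inequality needs no regularity of the hole.

\begin{lemma}\label{l.lower}
For every open set $U$ one has $\underline\rho_U\ge h-h_U$.
\end{lemma}

\begin{proof}
If $\Lambda_U=\varnothing$, then by compactness $\mu(\tau_U>n)=0$ for large $n$. Otherwise fix $\delta>0$ and take $\eps$ from Proposition~\ref{p.gibbs}. For some $m$, the set $\Lambda_U$ is covered by at most $e^{(h_U+\delta)m}$ open $([0,m),\eps)$-cells. By compactness their union contains $\bigcap_{|j|\le l}f^{-j}(\Lambda\setminus U)$ for some $l$.

If $x\in\Lambda$ and $\tau_U(x)>n$, then $f^jx$ lies in this union for $l<j\le n-l$. Put $k=\lfloor(n-2l)/m\rfloor$. It follows that $\Lambda\cap\{\tau_U>n\}$ is covered by $e^{(h_U+\delta)km}$ $((l,l+km],\eps)$-cells. Each has measure at most $Ce^{-(h-\delta)km}$, so $\underline\rho_U\ge h-h_U-2\delta$.
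\end{proof}

For the other inequality we build a horseshoe in the manner of Katok~\cite{K80}. Lemma~\ref{l.slow} keeps it away from the hole.

\begin{lemma}\label{l.upper}
Let $U$ be a regular hole with $h_U>0$ and let $\delta>0$. Then there is $s>0$ with $\overline\rho_{B_s(U)}\le h-h_U+2\delta$.
\end{lemma}

\begin{proof}
Choose an ergodic $\nu$ on $\Lambda_U$ with $h_\nu>\max(0,h_U-\delta)$, and lift it to $\hat\nu$ by (F1). Outside $U$ the distance to $U$ equals the distance to $\partial U$. By Lemma~\ref{l.slow} there are therefore $m$ and a set $G$ with $\hat\nu(G)>0$ such that
$$
d(f^j\pi z,U)\ge2C_\pi e^{-\beta(m+|j|)}\qquad(z\in G,\ j\in\mathbb Z).
$$
We shrink $G$ so that all its points agree on $[-m,m]$. Let $a$ be their zeroth symbol.

For infinitely many $n$ the set $G_n=G\cap\sigma^{-n}G$ has measure at least $\hat\nu(G)^2/2$. Apply the Shannon--McMillan--Breiman theorem to a finite coarsening of the alphabet whose entropy is close to $h_\nu$. We find $n\ge m$ for which the set $\mathcal W$ of loops $(z_0,\dots,z_n)$, $z\in G_n$, has at least $e^{(h_\nu-\delta)n}$ elements.

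Suppose that $y\in\Sigma$ is on $[0,kn]$ a concatenation of $k$ loops from $\mathcal W$, and let $1\le i\le k-2$. Then $\sigma^{in}y$ agrees on $[-m,n+m]$ with some $z\in G_n$. Both $z$ and $\sigma^nz$ lie in $G$, so by~\eqref{e.holder} we get for $0\le j\le n$
$$
d(f^{in+j}\pi y,U)\ge C_\pi e^{-\beta(m+\min(j,n-j))}\ge C_\pi e^{-\beta(m+n)}=:s.
$$
By invariance and~\eqref{e.loop},
$$
\mu\big(\tau_{B_s(U)}>(k-2)n\big)\ge\hat\mu[a]\,|\mathcal W|^ke^{-hkn}.
$$
Letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.large}]
Since $\overline\rho_U\le\overline\rho_{B_s(U)}$, part (I) follows from the two lemmata. If $h_U>0$ they also give $h_{B_s(U)}\ge h_U-2\delta$. As $U_n\subset B_s(U)$ for large $n$, we obtain $\liminf h_{U_n}\ge h_U$, which is trivial when $h_U=0$. Conversely, any weak* limit of invariant measures on the sets $\Lambda_{U_n}$ gives no mass to $U$ and is thus carried by $\Lambda_U$. Entropy is upper semicontinuous for $C^\infty$ maps~\cite{Ne}, so $\limsup h_{U_n}\le h_U$.
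\end{proof}

\section{Proof of Theorem~\ref{t.small}}\label{s.small}

In this section we use the coding (F2). Let $Q$ be the period of the graph, and let $\PP$ be $\hat\mu$ conditioned on $z_0$ lying in the cyclic class of $a$. Then $\PP$ is $\sigma^Q$-invariant and $\hat\mu=\frac1Q\sum_{i=0}^{Q-1}\sigma^i_*\PP$.

Let $X,X'$ be independent with law $\PP$, and put $T_g=\min\{j\ge g:X_j=X'_j=a\}$. There is $c>0$ with
\begin{equation}\label{e.meet}
\operatorname{Prob}(T_g\ge g+k)\le Ce^{-2ck}\qquad(g\in\mathbb Z,\ k\ge0).
\end{equation}
Indeed, by Kendall's theorem~\cite[Theorem 15.1.1]{MT} an aperiodic positive recurrent renewal sequence converges exponentially fast if and only if its return time has an exponential tail. Hence $u_k=\PP(z_{Qk}=a\mid z_0=a)$ converges exponentially fast. So does $u_k^2$, which is the renewal sequence of the pair at $(a,a)$. The return time of the pair thus has an exponential tail, and summing that tail gives~\eqref{e.meet}.

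Suppose $E$ depends only on coordinates $\le g$, and $S$ only on coordinates $\ge g+l$, where $l\ge0$. Exchanging $X$ and $X'$ after time $T_g$ preserves their joint law and the event $X\in E$. On $\{T_g\le g+l\}$ it exchanges the events $X\in S$ and $X'\in S$. Therefore
\begin{equation}\label{e.couple}
|\PP(E\cap S)-\PP(E)\PP(S)|\le\operatorname{Prob}(T_g>g+l,\ X\in S).
\end{equation}

The induction in the next proof is modelled on that of the Lov\'asz local lemma~\cite{EL}. For estimates of a similar kind under $\phi$-mixing see~\cite{Ab}.

\begin{lemma}\label{l.chain}
There is $c_1>0$ such that the following holds. Let $V\subset\Sigma$ depend only on the coordinates in $[-m,m]$. Let the integer $L\ge\max(4m,1)$ and the number $p$ satisfy $\hat\mu(V)\le p$, $e^{-cL}\le p^2$ and $Lp\le c_1$. Put $q=\hat\mu(V\cap\{\tau_V>L\})$. Then $\hat\mu(V\cap\sigma^{-j}V)=\OO(p^2)$ for $j>L$, and
$$
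\log\hat\mu(\tau_V>n)=-nq+\OO(Lp+nLp^2).
$$
The implied constants depend only on the coding.
\end{lemma}

\begin{proof}
Put $V_i=\sigma^{-i}V$, so that $\PP(V_i)\le Qp$. For $j>L$ we have $j-2m\ge L/2$, and \eqref{e.meet} and~\eqref{e.couple} give $\PP(V_i\cap V_{i+j})=\OO(p^2)$. Averaging over $i$ proves the first claim.

Fix a final time $N$ and put $S_i=\bigcap_{i<k\le N}V_k^c$, which is $\Sigma$ for $i\ge N$. Let $s_i=\PP(S_i)$, and for $i\le N$ let $\xi_i=\PP(V_i\mid S_i)$. Then $s_{i-1}=(1-\xi_i)s_i$. We show by downward induction that $\xi_i\le2Qp$. Assume this for the indices in $(i,N]$. If $c_1$ is small, then
\begin{equation}\label{e.ratio}
0<s_i\le s_{i+k}\le e^{3Qpk}s_i\qquad(k\ge0).
\end{equation}

Let $E$ depend only on coordinates $\le g$, where $i\le g\le i+5L$. We apply~\eqref{e.couple} with $S=S_{g+2L}$ and $l=L$. For $k>L$ the set $S$ is contained in $S_{g+k+L}$, which depends only on coordinates $>g+k$. By the Markov property, the probability of $X\in S_{g+k+L}$ given $T_g=g+k$ is at most $s_{g+k+L}/\hat\mu[a]$. If $3Qc_1\le c$, the right side of~\eqref{e.couple} is thus at most
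$$
C\sum_{k>L}e^{-2ck}e^{3Qp(k+6L)}s_i\le Ce^{-cL}s_i\le Cp^2s_i .
$$
Together with~\eqref{e.ratio} this gives
\begin{equation}\label{e.relative}
\frac{\PP(E\cap S_{g+2L})}{s_i}=\PP(E)\big(1+\OO(Lp)\big)+\OO(p^2),
\end{equation}
with constants that stay bounded as $c_1$ decreases. Take $E=V_i$ and $g=i+L$. Since $S_i\subset S_{i+3L}$, we get $\xi_i\le2Qp$ for small $c_1$. This completes the induction.

For $i\le N-L$ put
$$
E_i=V_i\setminus\bigcup_{0<j\le L}V_{i+j},\qquad E'_i=V_i\cap\bigcup_{L<j\le4L}V_{i+j}.
$$
Then $V_i\cap S_i\subset E_i\cap S_{i+4L}$, and the difference of these two sets lies in $E_i'\cap S_{i+7L}$. Moreover $\PP(E'_i)=\OO(Lp^2)$. Using~\eqref{e.relative} with $g=i+2L$ and with $g=i+5L$, we find
$$
\xi_i=\PP(E_i)+\OO(Lp^2).
$$
The sequence $\PP(E_i)$ has period $Q$ and mean $q$. For $0\le j<Q$ we take $N=n+j$, bound the last $L$ terms by $\OO(p)$ each, and obtain
$$
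\log\PP(\sigma^{-j}\{\tau_V>n\})=\sum_{i=j+1}^{n+j}\log(1-\xi_i)=-nq+\OO(Lp+nLp^2).
$$
Averaging these probabilities over $j$ proves the lemma.
\end{proof}

\begin{proposition}\label{p.small}
There is $C_0$ with the following property. Let $U$ be a Borel set with $p=\mu(U)>0$ and $\mu(B_t(\partial U))\le Kt^\alpha$ for all $t>0$, where $K\ge1$. Let $L\ge1$ be an integer with $C_0\log(K/p)\le L\le1/(C_0p)$. Then $\theta_L(U)\ge1/(4L)$ and~\eqref{e.small} holds.
\end{proposition}

\begin{proof}
Put $m=\lfloor L/4\rfloor$. Let $V^-$ be the union of the cylinders on $[-m,m]$ that lie in $\pi^{-1}U$, and let $V^+$ be the union of those that meet $\pi^{-1}U$. By~\eqref{e.holder}, the set $V^+\setminus V^-$ projects into $B_t(\partial U)$ with $t=3C_\pi e^{-\beta m}$. So its measure is at most $p^2$ if $C_0$ is large.

Lemma~\ref{l.chain} then applies to $V^\pm$ with $2p$ in place of $p$. The corresponding values of $q$ differ from $\theta_L(U)p$ by at most $(L+1)p^2$. Now~\eqref{e.small} follows from
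$$
\hat\mu(\tau_{V^+}>n)\le\mu(\tau_U>n)\le\hat\mu(\tau_{V^-}>n).
$$

The points of $U$ that visit $U$ during $(L,2L]$ have measure $\OO(Lp^2)$, which is at most $p/2$. For every other point of $U$, the last visit in $[0,L]$ is followed by $L$ steps outside $U$. Hence $p/2\le(L+1)\theta_L(U)p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.small}]
The boundaries of small balls, parametrised by the exponential map, form a bounded family of curves. By Proposition~\ref{p.annulus} one value of $K$ serves for all of them. Since $\mu$ has no atoms, $p$ is uniformly small when $r_0$ is small. Proposition~\ref{p.small} thus gives the first two claims after $C_0$ is increased. In particular $\overline\rho_U\le2p<h$. By Theorem~\ref{t.large} this forces $h_U>0$ and $\rho_U=h-h_U$. Finally let $n\to\infty$ in~\eqref{e.small}.
\end{proof}

\section{Local escape rates for metric balls}\label{s.balls}

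Let $\nu$ be an ergodic hyperbolic measure homoclinically related to $\mu$, with exponents $-\lambda_s<0<\lambda_u$. By (F1) this covers both the measures and the saddles of Theorem~\ref{t.local}. Put
$$
\ell=\frac1{\lambda_s}+\frac1{\lambda_u},\qquad I(t)=[-t/\lambda_s,\ t/\lambda_u]\cap\mathbb Z,\qquad r=e^{-t}.
$$

\begin{lemma}\label{l.ball}
For $\nu$-almost every $x$, all $\delta,\eps\in(0,1)$ and all large $t$, the ball $B_r(x)$ is an $(I((1-\delta)t),\eps)$-cell and $\mu(B_r(x))\ge e^{-(1+\delta)h\ell t}$.
\end{lemma}

\begin{proof}
We use Lyapunov charts~\cite{BP}. For almost every $x$ and every $\eta>0$ there is $C$ such that the chart at $f^jx$ covers a ball of radius $C^{-1}e^{-\eta|j|}$ and distorts distances by at most $Ce^{\eta|j|}$. In these charts $f$ is $\eta$-close in $C^1$ to a diagonal linear map whose entries have moduli $e^{\lambda_u+\OO(\eta)}$ and $e^{-\lambda_s+\OO(\eta)}$, and likewise for $f^{-1}$.

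While an orbit stays in the charts, the maximum norm of its coordinates grows by at most $e^{\lambda_u+\OO(\eta)}$ in a forward step and by at most $e^{\lambda_s+\OO(\eta)}$ in a backward step. Taking $\eta$ small compared to $\delta$ proves the first claim.

If the unstable coordinate is the larger one at time $0$, then it remains so and grows by at least $e^{\lambda_u-\OO(\eta)}$ in each forward step. Otherwise the stable coordinate grows by at least $e^{\lambda_s-\OO(\eta)}$ in each backward step. Given $b>0$ we take $\eta$ small compared to $b$ and conclude that, for large $t$,
\begin{equation}\label{e.shadow}
d(f^jx,f^jy)\le e^{-bt}\ \ \forall j\in I(t)\quad\Longrightarrow\quad d(x,y)\le Ce^{-(1+b-\OO(\eta))t}<r.
\end{equation}

Lift $\nu$ by (F1) and choose a vertex $a$ with $\hat\nu[a]>0$. Almost every $x$ equals $\pi z$ for a sequence $z$ that visits $a$ with frequency $\hat\nu[a]$ in both time directions. For large $t$ it visits $a$ at times $-u$ and $v$ such that $u\lambda_s$ and $v\lambda_u$ lie between $(1+\delta/3)t$ and $(1+\delta/2)t$. By~\eqref{e.holder} and~\eqref{e.shadow}, the cylinder of $z$ on $[-u,v]$ projects into $B_r(x)$. Its measure is $\hat\mu[a]e^{-h(u+v)}$, which proves the second claim.
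\end{proof}

\begin{lemma}\label{l.returns}
Let $x$ be as in Lemma~\ref{l.ball}, let $B=B_r(x)$ and $0<\kappa<\ell/2$. Then for some $c>0$
$$
\frac{\rho_B}{\mu(B)}=1-\frac{\mu(B\cap\{\tau_B<\kappa t\})}{\mu(B)}+\OO(r^c).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l.ball} and Proposition~\ref{p.gibbs} we have $p=\mu(B)=r^{h\ell+o(1)}$. We apply Theorem~\ref{t.small} with some $L\ge\kappa t$, $L=\OO(t)$. It remains to bound the returns at times $k\in[\kappa t,L]$.

Let $\delta<1/2$, let $\eps$ be as in Proposition~\ref{p.gibbs}, and put $I=I((1-\delta)t)$. The set $B\cap f^{-k}B$ is a $(J,\eps)$-cell for $J=I\cup(I+k)$. This $J$ lies in an interval of length $\OO(t)$, and
$$
|J|=|I|+\min(k,|I|)\ge((1-\delta)\ell+\kappa)t-\OO(1).
$$
Proposition~\ref{p.gibbs} and the lower bound of Lemma~\ref{l.ball} give
$$
\sum_{\kappa t\le k\le L}\frac{\mu(B\cap f^{-k}B)}{\mu(B)}\le Ct\,e^{-(h\kappa-\OO(\delta))t}.
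$$
Now take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}]
{\bf(I)} We show that there are no returns before time $\kappa t$ if $\kappa$ is small. This is a weak form of a theorem in~\cite{STV}, and we include the argument.

Choose an integer $N$ with $Nh_\nu/2>h+1$, and put $A=N\log D+1$ and $\eps=\eps_2(h_\nu/2)/3$. Let $R_k=\{y:d(f^ky,y)<e^{-Ak}\}$. For $y\in R_k$ and $0\le j<Nk$ we have $d(f^jy,f^{j\bmod k}y)\le Ne^{-k}$. So for large $k$ the intersection of $R_k$ with a $([0,k),\eps)$-cell is a $([0,Nk),3\eps)$-cell. By~\eqref{e.cover} and (F6), almost every $x$ lies in only finitely many $R_k$.

Almost every $x$ is also non-periodic, so there is $A'=A'(x)>0$ with $d(f^kx,x)\ge e^{-A'k}$ for all $k\ge1$. If $B\cap f^{-k}B\ne\varnothing$, then $d(f^kx,x)\le2D^kr$, and therefore $k\ge(t-\log2)/(A'+\log D)$. Lemma~\ref{l.returns} now gives (I).

\smallskip
\noindent{\bf(II)} Choose $\kappa<\ell/2$ with $\kappa\log D\le1/2$. Until time $\kappa t$ the orbit of a point $y\in B$ stays within $\sqrt r$ of the orbit of $x$. A return before that time thus occurs at a multiple $lm$ of $m$. By Lemma~\ref{l.returns} it suffices to show that for small $r$ this implies $f^my\in B$.

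Suppose there are counterexamples $y_i$, $l_i\ge2$ with $r_i\to0$. Put $A=Df^m(x)$. We may assume $r_i^{-1}\exp_x^{-1}y_i\to v$, so that $|v|\le1\le|Av|$. Let $v_u,v_s$ be the unstable and stable components of $v$. Then $v_u\ne0$.

If $l_i\to\infty$, then after a bounded number of steps the orbit of $y_i$ under $f^m$ lies in a narrow unstable cone, at a large multiple of the distance $r_i$. Its unstable coordinate keeps growing as long as it stays near $x$, so it cannot return. We may therefore assume that $l_i=l$ is constant, and then $|A^lv|\le1$.

The eigenvalues of $A$ have equal signs. Hence the function
$$
g(s)=\big|e^{m\lambda_us}v_u+e^{-m\lambda_ss}v_s\big|^2-1
$$
satisfies $g(0)\le0$, $g(1)\ge0$ and $g(l)\le0$. This is impossible if $v_s=0$, because $g$ is then strictly increasing. If $v_s\neq0$, then $g\to\infty$ at both ends of the real line, so $g$ has at least four zeros counted with multiplicity. But a non-zero combination of at most four real exponentials has at most three.

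\smallskip
\noindent{\bf(III)} If $W$ is small, hyperbolicity gives $b>0$ with
$$
d(f^jy,f^jx)\le Ce^{-b(nm/2-|j|)}\qquad(y\in U_n,\ |j|\le nm/2).
$$
So for each $\eps$ the set $U_n$ is an $(I,\eps)$-cell for an interval of length $nm-\OO(1)$. As in Lemma~\ref{l.ball}, it contains the projection of a loop of length at most $(1+\delta)nm$ when $n$ is large. Therefore $\mu(U_n)=e^{-hmn+o(n)}$.

The boundary of $U_n$ lies in the $n+1$ curves $f^{-jm}\partial W$. By invariance and Proposition~\ref{p.annulus} for $\partial W$, we can apply Proposition~\ref{p.small} with $K=e^{\OO(n)}$ and $L=\OO(n)$. The rate $\rho_{U_n}$ then exists for large $n$ by Theorem~\ref{t.large}.

As in Lemma~\ref{l.returns}, returns at times in $[\kappa n,L]$ have exponentially small relative measure. If $\kappa$ is small, an earlier return of $y\in U_n$ occurs at a multiple of $m$, and then $f^my\in U_n$ by the definition of $U_n$. Since $\mu(U_n\cap f^{-m}U_n)=\mu(U_{n+1})$, we obtain for some $c>0$
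$$
1-\frac{\rho_{U_n}}{\mu(U_n)}=\frac{\mu(U_{n+1})}{\mu(U_n)}+\OO(e^{-2cn})=\frac{\mu(U_{n+1})}{\mu(U_n)}\big(1+\OO(e^{-cn})\big).
$$
The second equality holds because the quotient is $e^{o(n)}$. The product telescopes, and (III) follows.
\end{proof}

\section{Examples}

\subsection{Maps of the torus}
Theorems~\ref{t.large}--\ref{t.local} apply to the standard map $(x,y)\mapsto(2x-y+k\sin2\pi x,\,x)$ at every parameter for which its topological entropy is positive, in particular for all large $k$. The reference measure is $\mu$, and we make no claim about the escape of area. For a hyperbolic toral automorphism the two measures coincide. Theorem~\ref{t.large} then gives the escape rate of Lebesgue measure through every regular hole whose survivor set has positive entropy.

\subsection{A non-periodic point with clustered visits}
We blow up a fixed point into the core of a M\"obius band. An orbit can then pass the same point of the core twice in succession, once on each side.

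\begin{proof}[Proof of Theorem~\ref{t.example}]
\emph{The surface.} Let $G$ be Katok's slow-down of the automorphism $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with a square root as slow-down function near $0$~\cite{K79},~\cite[Section 2]{PSZ}. It is a homeomorphism of $\mathbb T^2$, topologically conjugate to $A$, and a $C^\infty$ diffeomorphism away from $0$. Near $0$, in eigencoordinates $z=(u,v)$, it is the time one map of the homogeneous field
$$
Y={\rm const}\cdot|z|\,(u\partial_u-v\partial_v).
$$

We modify polar coordinates by multiplying the radius by a positive function of the angle and by reparametrising the angle. On a closed sector inside one open quadrant we take the new radius $\zeta$ proportional to $\sqrt{|uv|}$. We can choose the constant and the new angle $\omega\in\mathbb R/2\pi\mathbb Z$ so that this sector is $\{|\omega|\le2\}$ and $Y=\zeta\partial_\omega$ on it. Put $\zeta=e^{-1/s}$. Then near the puncture $Y=\zeta\,(g_1(\omega)s^2\partial_s+g_2(\omega)\partial_\omega)$ with smooth $g_1,g_2$.

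We attach to $\mathbb T^2\setminus\{0\}$ the circle $\Gamma=\{s=0\}$, using charts in which $(s,\omega)$ is identified with $(-s,\omega+\pi)$. This gives a closed surface $M$, on which we choose a metric equal to $ds^2+d\omega^2$ near $\Gamma$. The field $Y$ vanishes to infinite order on $\Gamma$.

\smallskip
\emph{The map.} Let $b_0(\omega)\in[0,1]$ be smooth and $\pi$-periodic, equal to $1$ near $\pm\pi/2$, and supported within $1/10$ of these points. Let $b(s,\omega)$ be $b_0(\omega)$ times a cut-off in $s$ which equals $1$ near $s=0$ and has small support. Let $\chi_1,\chi_2,\chi_3\ge0$ be smooth with integral $1$, supported in $(-2,-1.8)$, $(-1,1)$ and $(1.8,2)$ respectively. On the sector we replace $Y$ by $Y'=w^{-1}\partial_\omega$, where
$$
w=\frac1{b+(1-b)\zeta}+\frac1\zeta\sum_{i=1}^3a_i(s)\chi_i(\omega).
$$
The smooth functions $a_i\ge0$ will be chosen below. We require that each of their derivatives is bounded by a power of $1/s$, and that
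$$
a_1+a_2+a_3=\kappa(s):=\int_{-2}^2\Big(1-\frac{\zeta}{b+(1-b)\zeta}\Big)d\omega .
$$
The function $\kappa$ has a positive limit at $s=0$. Near $s=0$ all its derivatives with respect to $\log\zeta$ are bounded, because the fraction $F\in(0,1]$ in the integrand satisfies $\zeta\partial_\zeta F=F-(1-b)F^2$.

The time needed to cross the sector is still $4/\zeta$. Hence $Y'=\Phi_*Y$ for a diffeomorphism $\Phi$ of $\mathbb T^2\setminus\{0\}$ which slides points along the arcs of the sector and is the identity elsewhere. The field $Y'-b_0\partial_\omega$ vanishes to infinite order on $\Gamma$, so $Y'$ is smooth across $\Gamma$. Therefore $\Phi G\Phi^{-1}$ extends to a $C^\infty$ diffeomorphism $f$ of $M$.

Off $\Gamma$ the map $f$ is conjugate to $A$ on the punctured torus, and on $\Gamma$ it has zero entropy. So $f$ is topologically mixing, $h=h_{\rm top}(A)$, and $\mu$ is the fully supported image of Lebesgue measure. The point $x=(0,\pi/2)$ moves between two zeros of $b_0\partial_\omega$ and is not periodic. For small $r$ the set $B_r(x)\setminus\Gamma$ consists of the two half discs
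$$
H_\pm=\{s>0,\ s^2+(\omega\mp\pi/2)^2<r^2\},
$$
and on these $Y'=\partial_\omega$.

\smallskip
\emph{The choice of the $a_i$.} The flow time from $\omega=-\pi/2$ to $\omega=\pi/2$ is $(\pi-\kappa/2+a_2)/\zeta$. For large $k$ put $r=2^{-k}$, $P_k=[r-r^3,r]$ and $T_k=\lfloor(\pi-\kappa(r)/6)e^{1/r}\rfloor$. On $P_k$ we set
$$
a_1=\kappa/3+t_k\zeta,\qquad a_2=T_k\zeta-\pi+\kappa/2,
$$
where $t_k\in[0,1]$ is still free. Within distance $r^3$ of $P_k$ both expressions equal $\kappa/3+\OO(r)$. We join them to the value $\kappa/3$ by cut-offs on the scale $r^3$, and put $a_3=\kappa-a_1-a_2$. All requirements on the $a_i$ are then met. On $P_k$ the flow time above is the integer $T_k$, so $f^{T_k}$ maps $H_-\cap\{s\in P_k\}$ onto $H_+\cap\{s\in P_k\}$.

\smallskip
\emph{The mass of the ball.} Let $\mathfrak m(S)$ be the frequency with which $\mu$-typical orbits cross the sector at a height $s\in S$. It does not depend on the $a_i$. By the homogeneity of $Y$, an orbit that crosses at height $s$ spends time $c'e^{1/s}+\OO(1)$ in a fixed small disc around $0$, where $c'>0$. The conjugacy with $A$ respects quadrants and changes the lengths of such passages by $\OO(1)$. For $A$, the passages of length at least $N$ through a given quadrant have frequency comparable to $e^{-hN}$. Thus $\mathfrak m((0,s])$ is comparable to $\exp(-hc'e^{1/s})$. With $P'_k=[r-r^3,r-r^3/2]$ this gives
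\begin{equation}\label{e.cap}
\mathfrak m((0,r-r^3))=o\big(r^2\,\mathfrak m(P'_k)\big).
\end{equation}

Each crossing reaches $\omega=-\pi/2$ at a real time, whose class modulo $1$ we call its phase. A crossing with $s\in P'_k$ visits $H_-$ if its phase is within $r^2/2$ of $0$. The parameter $t_k$ rotates the phases of all these crossings by $t_k$. By averaging we can choose it so that
$$
\mu(H_-\cap\{s\in P_k\})\ge r^2\,\mathfrak m(P'_k).
$$
A crossing visits each half disc at most once. So by~\eqref{e.cap} the part of $B=B_r(x)$ with $s\notin P_k$ has measure $o(\mu(B))$, and
$$
\mu(B\cap f^{-T_k}B)\ge\big(\tfrac12-o(1)\big)\mu(B).
$$
Finally $p=\mu(B)\le2\mathfrak m((0,r])$, which implies $T_k=\OO(|\log p|)$. Theorem~\ref{t.small} with $L=\max(T_k,\lceil C_0|\log p|\rceil)$ now gives $\rho_B/\mu(B)\le\frac12+o(1)$ along $r=2^{-k}$.
\end{proof}

\end{document}
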